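\documentclass[10pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Nm}{\mathsf{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\bG}{\breve{\Gamma}}

\title[The dimension formula for local newforms of $\U_{2n+1}$]
{A short proof of the dimension formula for local newforms and oldforms of unramified $\U_{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Building on work of Atobe--Oi--Yasuda, Cheng determined the dimensions of the spaces of newforms and oldforms in every irreducible generic representation of unramified $\U_{2n+1}$ over a $p$-adic field. We give a short proof of his formula which uses no theorem of either paper. It needs neither the local Gan--Gross--Prasad conjecture, nor descent of orbital integrals, nor explicit double coset decompositions.
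\end{abstract}

\maketitle

\section{Introduction}

The local counterpart of the Atkin--Lehner theory asks for a family of open compact subgroups whose fixed vectors detect the conductor of a generic representation. Casselman (\cite{Cas73}) found such a family for $\GL_2$, and Jacquet--Piatetski-Shapiro--Shalika (\cite{JPSS}, see also \cite{Jac}) did so for $\GL_N$. At the level of the conductor the fixed vectors form a line, whose non-zero elements are the newforms. The fixed vectors of higher level are the oldforms; for $\GL_N$, a basis of them was given by Reeder (\cite{Ree}). Analogous theories are due to Roberts--Schmidt (\cite{RS}) for $\mathrm{PGSp}_4$ and to Miyauchi (\cite{Miy}) for unramified $\U_3$.

\subsection{Results of Atobe--Oi--Yasuda and Cheng}
Let $F$ be a finite extension of $\mathbb{Q}_p$ with $p>2$, and let $E/F$ be the unramified quadratic extension. Write $N=2n+1$ with $n\ge1$, let $J_N$ be the antidiagonal matrix with entries $1$, and put
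\[
G=\U_{2n+1}(F)=\{g\in\GL_N(E)\mid {}^t\bar gJ_Ng=J_N\}.
\]
For $m\ge 0$, consider the open compact subgroup
\[
K_{n,m}=
\bordermatrix{
 & n & 1 & n\cr
n & \oo_E & \oo_E & \pp_E^{-m}\cr
1 & \pp_E^m & 1+\pp_E^m & \oo_E\cr
n & \pp_E^m & \pp_E^m & \oo_E\cr}\cap G .
\]
By Mok (\cite{Mok}), an irreducible representation $\pi$ of $G$ has an $L$-parameter $\phi_\pi$, which is an $N$-dimensional conjugate-orthogonal representation of the Weil--Deligne group of $E$. Let $a_\pi$ be its conductor: for an unramified additive character $\psi$ of $E$, the factor $\epsilon(s,\phi_\pi,\psi)$ is a constant multiple of $q_E^{-a_\pi s}$.

For tempered $\pi$, Atobe--Oi--Yasuda (\cite{AOY}) proved that non-zero $K_{n,m}$-fixed vectors exist if and only if $\pi$ is generic and $m\ge a_\pi$, and that they form a line when $m=a_\pi$. Cheng (\cite[Theorem 1.2]{Che22}) then obtained the following formula.

\begin{thm}\label{T:main}
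Let $\pi$ be an irreducible generic representation of $G$. For every $m\ge0$,
\[
\dim_{\mathbb C}\pi^{K_{n,m}}=\binom{\lfloor\frac{m-a_\pi}{2}\rfloor+n}{n},
\]
where the right-hand side is read as $0$ if $m<a_\pi$.
\end{thm}

The only proof known to us is spread over these two papers and has four parts. A fundamental lemma for $K_{n,m}$ is proved by descent, using topological Jordan decompositions and a comparison of topologically semisimple conjugacy classes (\cite[\S\S2--3]{AOY}). The non-generic members of a tempered packet are discarded by means of the local Gan--Gross--Prasad conjecture, proved by Beuzart-Plessis (\cite{BP}). A twisted trace is computed on Reeder's basis (\cite[\S4]{Che22}). Finally, non-tempered representations are reached by determining the double cosets of $K_{n,m}$ and the maximal parabolic subgroups, together with their stabilizers (\cite[\S\S2--3]{Che22}).

\subsection{Main result of this paper}
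We give a short proof of Theorem \ref{T:main}. It attaches to $\pi$ a tempered parameter $\phi$ of conductor $a_\pi$, with packet $\cL_\phi$ and corresponding representation $\Pi$ of $\GL_N(E)$, and establishes
\begin{equation}\label{E:chain}
\dim\pi^{K_{n,m}}
=\sum_{\pi'\in\cL_\phi}\dim\pi'^{K_{n,m}}
=\pm\tr\bigl(A_m;\Pi^{\Gamma_m}\bigr)
=\pm\binom{\lfloor\frac{m-a_\pi}{2}\rfloor+n}{n}.
\end{equation}
Here $\Gamma_m$ is the congruence subgroup of \cite{JPSS} and $A_m$ is an intertwining involution. The plan of passing to $\GL_N(E)$ is that of \cite{AOY}. The following remarks explain what is done differently and where the ideas come from.

\begin{itemize}
\item[(1)] The fundamental lemma for $K_{n,m}$ follows directly from Lang's theorem (Proposition \ref{P:match}). The argument is that of Kottwitz (\cite{Kot}), modelled on Shintani descent (\cite{Shi}). Kottwitz's paper is quoted in \cite{AOY} for hyperspecial subgroups; our observation is that his argument applies to $\Gamma_m$ as it stands. We give it in full.

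\item[(2)] The Gan--Gross--Prasad conjecture is replaced by an inequality between exponents of Jacquet modules (Proposition \ref{P:generic}). The mirabolic filtration used there was brought to classical groups by Gelbart and Piatetski-Shapiro (\cite{GPSR}), and was applied to newforms in \cite{RS}, \cite{Miy} and \cite{Tsai}. Playing a shift by $\frac12$ against temperedness is familiar from branching problems (cf.\ \cite{MW}). We have not seen Proposition \ref{P:generic} proved in this way; its analogue for $\mathrm{SO}_{2n+1}$ is deduced from the Gross--Prasad conjecture in \cite[\S2]{Che26}.

\item[(3)] No double cosets have to be found. Both sides of the formula are unchanged by unramified twists of the inducing data, so a standard module can be moved to the unitary axis.

\item[(4)] For the twisted trace we use the same basis and the same count as Cheng. In our normalization the involution permutes the basis up to one overall sign. This sign never has to be computed, since the left-hand side of \eqref{E:chain} is non-negative.

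\item[(5)] Apart from textbook facts, we quote the local Langlands correspondence (which is needed to define $a_\pi$), the uniqueness of the generic member of a packet, the standard module theorem, and the newform theory of $\GL_N$. These are stated in \S\ref{SS:pre}. The theorem of Atobe--Oi--Yasuda is reproved along the way. The second part of \cite{Che22}, on Rankin--Selberg integrals, is not considered here.
\end{itemize}

\subsection{Organization of the paper}
In \S\ref{S:subgroups} we compare the orbital integrals of $K_{n,m}$ and $\Gamma_m$. In \S\ref{S:generic} we show that a tempered representation with a non-zero $K_{n,m}$-fixed vector is generic. Theorem \ref{T:main} is proved in \S\ref{S:proof}.

\subsection{Notation and conventions}
The symbols $\oo_E$, $\pp_E$, $q_E$ and $|\cdot|_E$ have their usual meaning, and $x\mapsto\bar x$ is the conjugation of $E/F$. We fix a uniformizer $\varpi$ of $F$ and a non-trivial additive character $\psi$ of $E$. Representations are smooth and complex, but need not have finite length. If $C$ is an open compact subgroup, then $e_C$ denotes its characteristic function divided by its volume. The non-degenerate characters of the upper triangular unipotent subgroup of $G$ form a single orbit under the diagonal torus, so the word ``generic'' is unambiguous.

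\section{Unitary groups and their open compact subgroups}\label{S:subgroups}

\subsection{A change of basis}\label{SS:basis}
Put $\tG=\GL_N(E)$. Let $\Gamma_m\subset\GL_N(\oo_E)$ be the subgroup of matrices whose last row is congruent to $(0,\dots,0,1)$ modulo $\pp_E^m$. Define
\[
S_m=\begin{pmatrix}\varpi^mJ_{2n}&\\&1\end{pmatrix},
\qquad
\theta_m(g)=S_m^{-1}\,{}^t\bar g^{-1}S_m\quad(g\in\tG).
\]
Let $e_1,\dots,e_n,v_0,f_n,\dots,f_1$ be the standard basis of $E^N$. The Hermitian form $J_N$ has Gram matrix $S_m$ in the basis
\[
e_1,\dots,e_n,\ \varpi^mf_n,\dots,\varpi^mf_1,\ v_0 .
\]
In this basis $G$ becomes the group of fixed points of $\theta_m$, and the conditions defining $K_{n,m}$ become those defining $\Gamma_m$. For the rest of this section we fix $m$, use this basis, and drop the subscripts. Thus
\[
G=\tG^{\theta},\qquad K=K_{n,m}=\Gamma\cap G .
\]

\subsection{Matching functions}\label{SS:match}
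For $\delta\in\tG$ put $\Nm\delta=\delta\theta(\delta)$. The $\theta$-conjugates of $\delta$ are the elements $g\delta\theta(g)^{-1}$; let $\tG_\delta$ be the stabilizer of $\delta$ for this action. Let $G_\gamma$ be the centralizer of $\gamma\in G$.

Let $P\in E[X]$ be a separable polynomial which is the characteristic polynomial of an element of $G$. The algebra $E[X]/(P)$ has an involution which extends the conjugation of $E$ and inverts $X$. Let $T_P$ be its group of elements of norm one. If $\gamma\in G$ has characteristic polynomial $P$, then $X\mapsto\gamma$ identifies $T_P$ with $G_\gamma$. Likewise, if $\Nm\delta$ has characteristic polynomial $P$, then $X\mapsto\Nm\delta$ identifies $T_P$ with $\tG_\delta$. We give all these groups the measure coming from one Haar measure on $T_P$.

Functions $f\in C_c^\infty(G)$ and $\tilde f\in C_c^\infty(\tG)$ \emph{match} if, for every such $P$,
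\begin{equation}\label{E:match}
\sum_{\gamma}\int_{G/G_\gamma}f(g\gamma g^{-1})\,dg
=\sum_{\delta}\int_{\tG/\tG_\delta}\tilde f\bigl(g\delta\theta(g)^{-1}\bigr)\,dg .
\end{equation}
Here $\gamma$ runs over the conjugacy classes of $G$ with characteristic polynomial $P$, and $\delta$ over the $\theta$-conjugacy classes of $\tG$ for which $\Nm\delta$ has characteristic polynomial $P$. This is the usual transfer for standard base change, whose transfer factor is $1$ (cf.\ \cite[\S2.3]{AOY}).

\subsection{Lang's theorem and the fundamental lemma}
Let $L$ be the completion of the maximal unramified extension of $F$, and let $\mathrm{Fr}$ be its Frobenius automorphism over $F$. Let $\mathfrak a\subset\mathrm{Mat}_N(\oo_L)$ be the right ideal of matrices whose last row is divisible by $\varpi^m$, and put
\[
\bG=(1+\mathfrak a)\cap\GL_N(\oo_L),\qquad
\sigma(g)=S^{-1}\,{}^t\mathrm{Fr}(g)^{-1}S .
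\]
In blocks of sizes $2n$ and $1$, with $J=J_{2n}$, we have
\[
S^{-1}\,{}^t\!\begin{pmatrix}x&y\\z&w\end{pmatrix}S
=\begin{pmatrix}J\,{}^txJ&\varpi^{-m}J\,{}^tz\\ \varpi^m\,{}^tyJ&w\end{pmatrix}.
\]
This anti-involution preserves $\mathfrak a$, so $\sigma$ preserves the group $\bG$. Since $\sigma^2=\mathrm{Fr}^2$, the fixed points of $\sigma^2$ in $\bG$ form $\Gamma$. On $\Gamma$ we have $\sigma=\theta$, so the fixed points of $\sigma$ in $\bG$ form $K$.

\begin{lm}\label{L:Lang}
The maps $c\mapsto c^{-1}\sigma(c)$ and $c\mapsto\sigma^2(c)c^{-1}$ from $\bG$ to itself are surjective.
\end{lm}

\begin{proof}
The groups $\bG_r=1+\varpi^r\mathfrak a$, for $r\ge1$, are $\sigma$-stable and normal in $\bG$, and $\bG=\varprojlim\bG/\bG_r$. The quotient $\bG/\bG_1$ is the Zariski open subset $\{\det(1+x)\ne0\}$ of the vector space $\mathfrak a/\varpi\mathfrak a$, with group law $x+y+xy$. Each $\bG_r/\bG_{r+1}$ is the additive group $\mathfrak a/\varpi\mathfrak a$. These are connected linear algebraic groups over $\overline{\mathbb F}_p$, and on each of them $\sigma$ induces an endomorphism whose square is a Frobenius map. By the Lang--Steinberg theorem (\cite[Theorem 10.1]{Ste}), both maps are surjective on each of these quotients. The lemma follows by successive approximation.
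\end{proof}

\begin{prop}\label{P:match}
The functions $e_K$ and $e_\Gamma$ match.
\end{prop}

\begin{proof}
Decompose $G/G_\gamma$ into $K$-orbits and $\tG/\tG_\delta$ into $\Gamma$-orbits. The identity \eqref{E:match} to be proved becomes
\begin{equation}\label{E:mass}
\sum_{\gamma}\vol(K\cap G_\gamma)^{-1}=\sum_{\delta}\vol(\Gamma\cap\tG_\delta)^{-1},
\end{equation}
where $\gamma$ now runs over the conjugacy classes of the group $K$, and $\delta$ over the $\theta$-conjugacy classes of the group $\Gamma$, subject to the same conditions on characteristic polynomials. We pair off the terms.

For $c\in\bG$ put $\delta_c=c^{-1}\sigma(c)$ and $\gamma_c=\sigma^2(c)c^{-1}$. The equations $\sigma^2(\delta_c)=\delta_c$ and $\sigma(\gamma_c)=\gamma_c$ both say that $\sigma^3(c)\sigma(c)^{-1}=\sigma^2(c)c^{-1}$. Hence $\delta_c\in\Gamma$ if and only if $\gamma_c\in K$. Let $\mathcal C$ be the set of $c$ for which this holds. By Lemma \ref{L:Lang}, the maps $c\mapsto\delta_c$ and $c\mapsto\gamma_c$ induce bijections
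\[
K\backslash\mathcal C\longrightarrow\Gamma
\quad\text{and}\quad
\mathcal C/\Gamma\longrightarrow K .
\]
For $c\in\mathcal C$, $g\in\Gamma$ and $k\in K$ we have
\[
\delta_{cg}=g^{-1}\delta_c\,\theta(g),\qquad
\gamma_{kc}=k\gamma_ck^{-1},\qquad
\gamma_c=c\,(\Nm\delta_c)\,c^{-1}.
\]
By the first two formulas, $K\backslash\mathcal C/\Gamma$ parametrizes both the $\theta$-conjugacy classes of $\Gamma$ and the conjugacy classes of $K$, and
\[
\Gamma\cap\tG_{\delta_c}=\Gamma\cap c^{-1}Kc,\qquad
K\cap G_{\gamma_c}=c\Gamma c^{-1}\cap K .
\]
By the third, $\gamma_c$ and $\Nm\delta_c$ have the same characteristic polynomial. If it is $P$, then conjugation by $c$ is the identity of $T_P$ under our identifications, and it carries $\Gamma\cap\tG_{\delta_c}$ onto $K\cap G_{\gamma_c}$. So the two sides of \eqref{E:mass} agree term by term.
\end{proof}

\section{Fixed vectors and genericity}\label{S:generic}

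We return to the standard basis. Let $H\cong\U_{2n}(F)$ be the stabilizer of $v_0$ in $G$, and put $R=H\cap K_{n,m}$. Then $R$ is the stabilizer in $H$ of the lattice spanned by the $e_i$ and the $\varpi^mf_i$. This lattice is self-dual for $\varpi^{-m}$ times the form, so $R$ is hyperspecial.

Let $r_H$ be the normalized Jacquet functor for the upper triangular Borel subgroup of $H$. We identify the diagonal torus of $H$ with $(E^\times)^n$ by its first $n$ entries. An \emph{exponent} of a representation $\xi$ of $H$ is a character $\chi=\chi_1\boxtimes\dots\boxtimes\chi_n$ which occurs as a subquotient of $r_H(\xi)$. The following fact is standard.

\begin{lm}\label{L:spherical}
An irreducible representation $\xi$ of $H$ with $\xi^R\neq0$ has an exponent $\chi$ such that $|\chi_i(\varpi)|\ge1$ for all $i$.
\end{lm}

\begin{proof}
The representation $\xi$ is the unique $R$-spherical constituent of a normalized unramified principal series $i(\chi)$, and $\chi$ may be replaced by any Weyl conjugate (\cite{Car}). Choose it with $|\chi_1(\varpi)|\ge\dots\ge|\chi_n(\varpi)|\ge1$. Then $\chi^{-1}$ is dominant, so $i(\chi^{-1})$ is a direct sum of standard modules, and the standard intertwining operator maps it onto the direct sum of their Langlands quotients. By the Gindikin--Karpelevich formula (\cite[Theorem 3.1]{Cas80}), this operator multiplies the spherical vector by a product of factors $(1-q_\alpha^{-1}x_\alpha)/(1-x_\alpha)$ with $q_\alpha>1$ and $|x_\alpha|<1$. The product is non-zero, so the spherical constituent of $i(\chi^{-1})$ is a quotient. Dually, $\xi$ embeds in $i(\chi)$, and Frobenius reciprocity gives the lemma.
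\end{proof}

\begin{lm}\label{L:exponent}
Let $\pi$ be an irreducible tempered non-generic representation of $G$. For every exponent $\chi$ of $\pi|_H$ there is a non-empty set $D\subset\{1,\dots,n\}$ such that
\[
\prod_{i\in D}|\chi_i(\varpi)|\le q_E^{-|D|/2}.
\]
\end{lm}

\begin{proof}
For $1\le k\le n$, let $U_k$ be the unipotent radical of the standard parabolic subgroup of $G$ with Levi subgroup $\GL_k(E)\times\U_{N-2k}(F)$. The modulus character of this parabolic subgroup is $|\det|_E^{N-k}$. Put $Z=U_n\cap H$. Then $\GL_n(E)\ltimes Z$ is the Siegel parabolic subgroup of $H$, with modulus character $|\det|_E^n$. Taking the upper left block of size $n+1$ identifies $(\GL_n(E)\ltimes U_n)/Z$ with the mirabolic subgroup $\mathcal P$ of $\GL_{n+1}(E)$. So the space of coinvariants $\rho=\pi_Z$ is a representation of $\mathcal P$, and $r_H(\pi|_H)$ is the normalized Jacquet module of $\rho|_{\GL_n(E)}\otimes|\det|_E^{-n/2}$ for the Borel subgroup of $\GL_n(E)$.

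For $0\le k\le n$, let $Y_k\subset\mathcal P$ be the unipotent radical of type $(k,1,\dots,1)$, with the character
\[
\psi_k(y)=\psi(y_{k+1,k+2}+\dots+y_{n,n+1}).
\]
Let $\rho_k$ be the space of $(Y_k,\psi_k)$-coinvariants of $\rho$, a representation of $\GL_k(E)$. By Bernstein--Zelevinsky (\cite[\S3.5]{BZ}), $\rho$ has a filtration with successive quotients
\[
\ind_{\GL_k(E)\ltimes Y_k}^{\mathcal P}(\rho_k\boxtimes\psi_k),\qquad 0\le k\le n,
\]
where $\ind$ is unnormalized compact induction. Now $\rho_0$ is the space of Whittaker coinvariants of $\pi$, so $\rho_0=0$.

Let $k\ge1$. Since $\mathcal P=Y_k\GL_n(E)$, the restriction of the $k$-th quotient to $\GL_n(E)$ is induced from the standard parabolic subgroup of type $(k,n-k)$. The inducing representation is $\rho_k$ tensored with the Gelfand--Graev representation of $\GL_{n-k}(E)$, and the modulus character is $|\det|_E^{n-k}$ on $\GL_k(E)$. After the twist by $|\det|_E^{-n/2}$, this quotient is therefore a normalized induced representation
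\[
\rho_k'\times\mathcal G_k,\qquad \rho_k'=\rho_k\otimes|\det|_E^{-(2n-k)/2},
\]
for some representation $\mathcal G_k$ of $\GL_{n-k}(E)$.

The image of $U_k$ in $\mathcal P$ lies in the kernel of $\psi_k$. Hence $\rho_k$ is a $\GL_k(E)$-quotient of the unnormalized Jacquet module $\pi_{U_k}$. This Jacquet module has finite length, and $\pi$ is tempered. By Casselman's criterion (\cite[Proposition III.2.2]{Wal}), the action of $\varpi I_k$ on it is annihilated by a non-zero polynomial whose roots have absolute value at most $q_E^{-k(N-k)/2}$. As $N=2n+1$, the same holds for $\rho_k'$ with the bound
\[
q_E^{-k(2n+1-k)/2}\cdot q_E^{k(2n-k)/2}=q_E^{-k/2}.
\]

Finally, by the geometric lemma (\cite[\S2.12]{BZ}), the normalized Jacquet module of $\rho_k'\times\mathcal G_k$ for the Borel subgroup has a finite filtration indexed by the subsets $D\subset\{1,\dots,n\}$ with $k$ elements. On the piece indexed by $D$, the torus element with entries $\varpi$ on $D$ and $1$ elsewhere acts through the action of $\varpi I_k$ on $\rho_k'$. The Jacquet functor is exact, so every exponent of $\pi|_H$ is a subquotient of one of these pieces, for some $k\ge1$. The inequality follows.
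\end{proof}

\begin{prop}\label{P:generic}
An irreducible tempered representation $\pi$ of $G$ with $\pi^{K_{n,m}}\ne0$ is generic.
\end{prop}

\begin{proof}
Take $0\neq v\in\pi^{K_{n,m}}$. The $H$-module generated by $v$ has an irreducible quotient $\xi$, in which the image of $v$ is a non-zero $R$-fixed vector. Since $r_H$ is exact, the exponent of $\xi$ given by Lemma \ref{L:spherical} is an exponent of $\pi|_H$. If $\pi$ were non-generic, this would contradict Lemma \ref{L:exponent}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\subsection{Preliminaries}\label{SS:pre}
We first state the results that we quote.

\subsubsection{Tempered packets}
Let $\phi$ be a tempered $L$-parameter of $G$, and let $\cL_\phi$ be the finite set of irreducible representations of $G$ with parameter $\phi$. Let $\Pi$ be the representation of $\tG$ with parameter $\phi$. It is irreducible, tempered, generic and conjugate self-dual, and its conductor is that of $\phi$. For each $m$ there is thus an operator $A_m$ on $\Pi$, unique up to sign, such that
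\[
A_m\Pi(g)=\Pi(\theta_m(g))A_m,\qquad A_m^2=1 .
\]

\begin{itemize}
\item[(A)] (\cite[Theorems 2.5.1 and 3.2.1]{Mok}) The members of $\cL_\phi$ are tempered. If $f$ and $\tilde f$ match in the sense of \S\ref{SS:match}, then
\[
\sum_{\pi'\in\cL_\phi}\tr\pi'(f)=\pm\tr\bigl(\Pi(\tilde f)A_m\bigr).
\]
\item[(B)] (\cite[Theorem 3.1]{Ato}) The packet $\cL_\phi$ has at most one generic member.
\end{itemize}
The Hermitian form used in \cite{Mok} is isometric to $\pm J_N$, so (A) passes to the coordinates of \S\ref{SS:basis} by a change of basis. The proof of (B) in \cite{Ato} does not use the Gan--Gross--Prasad conjecture.

\subsubsection{Induced representations}
Let $\tau_1,\dots,\tau_k$ (with $k\ge0$) be irreducible tempered representations of general linear groups over $E$, and let $\pi_0$ be an irreducible tempered generic representation of an odd unitary group, such that these groups form a Levi subgroup of a standard parabolic subgroup $Q$ of $G$. For $s=(s_1,\dots,s_k)\in\mathbb R^k$, put
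\begin{align*}
\Sigma_s&=\mathrm{Ind}_Q^G\bigl(\tau_1|{\det}|_E^{s_1}\boxtimes\dots\boxtimes\tau_k|{\det}|_E^{s_k}\boxtimes\pi_0\bigr)\quad\text{(normalized)},\\
\phi_s&=\phi_{\pi_0}\oplus\bigoplus_{j=1}^k\bigl(\phi_{\tau_j}|\cdot|_E^{s_j}\oplus\tilde\phi_{\tau_j}^{\,c}|\cdot|_E^{-s_j}\bigr),
\end{align*}
where $\tilde\phi^{\,c}$ denotes the conjugate dual of $\phi$.

\begin{itemize}
\item[(C)] Every irreducible generic representation of $G$ is isomorphic to some $\Sigma_s$ with $s_1>\dots>s_k>0$. This is the Langlands classification together with the standard module theorem (\cite{HO}). Its parameter is then $\phi_s$, by definition.
\item[(D)] The representation $\Sigma_0$ is a direct sum of members of $\cL_{\phi_0}$ (\cite{Mok}; see \cite[\S2.3]{Ato}). By Rodier (\cite{Rod}), exactly one of the summands is generic.
\end{itemize}

\subsubsection{Oldforms for $\GL_N$}
Let $\Pi$ be an irreducible generic representation of $\tG$ with conductor $a$. Embed $\GL_{2n}(E)$ in the upper left corner of $\tG$, and let $e$ be the projector of $\Pi$ onto the $\GL_{2n}(\oo_E)$-fixed vectors. For $0\le i\le2n$ put
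\[
t_i=\diag(\varpi I_i,I_{N-i}),\qquad T_i=e\,\Pi(t_i^{-1})\,e .
\]
Up to non-zero scalars, the $T_i$ are standard spherical Hecke operators of $\GL_{2n}(E)$. In particular they commute.

\begin{itemize}
\item[(E)] (\cite{JPSS}, \cite{Jac}, \cite[Theorem 1]{Ree}) We have $\Pi^{\Gamma_m}=0$ for $m<a$, and $\Pi^{\Gamma_a}$ is a line $\mathbb Cv$. For $d\ge0$, the vectors
\[
T_0^{\ell_0}T_1^{\ell_1}\cdots T_{2n}^{\ell_{2n}}v,\qquad \ell_i\ge0,\quad\ell_0+\dots+\ell_{2n}=d,
\]
form a basis of $\Pi^{\Gamma_{a+d}}$.
\end{itemize}

\begin{lm}\label{L:trace}
Let $\Pi$ be attached to a tempered parameter of $G$ with conductor $a$. Then for every $m\ge0$,
\[
\tr\bigl(A_m;\Pi^{\Gamma_m}\bigr)=\pm\binom{\lfloor\frac{m-a}{2}\rfloor+n}{n}.
\]
\end{lm}

\begin{proof}
By (E) we may assume that $m=a+d$ with $d\ge0$. Since $\theta_a$ preserves $\Gamma_a$, we may choose the sign of $A_a$ so that $A_av=v$. Put $z=t_{2n}$, which centralizes $\GL_{2n}(E)$. We have $\theta_m(g)=z^{-d}\theta_a(g)z^d$ and $\theta_a(z)=z^{-1}$, so we may take $A_m=\Pi(z^{-d})A_a$.

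The involution $\theta_a$ preserves $\GL_{2n}(\oo_E)$, and $z^{-1}\theta_a(t_i^{-1})=t_{2n-i}^{-1}$. Hence $\Pi(z^{-1})A_aT_i=T_{2n-i}A_a$. Applying this $d$ times gives
\[
A_m\,T_0^{\ell_0}\cdots T_{2n}^{\ell_{2n}}v=T_{2n}^{\ell_0}\cdots T_0^{\ell_{2n}}v .
\]
So $A_m$ permutes the basis in (E), and its trace is the number of tuples with $\ell_i=\ell_{2n-i}$ for all $i$. Such a tuple amounts to a choice of $\ell_0,\dots,\ell_{n-1}\ge0$ with sum at most $\lfloor d/2\rfloor$. There are $\binom{\lfloor d/2\rfloor+n}{n}$ such choices.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Put $K=K_{n,m}$. By (C) we may write $\pi=\Sigma_s$, with $\phi_\pi=\phi_s$. Unramified twists do not change conductors, so the tempered parameter $\phi=\phi_0$ has conductor $a_\pi$.

The characters $|\det|_E^{s_j}$ and the modulus character of $Q$ are trivial on compact subgroups. Therefore
\[
\dim\Sigma_s^K=\sum_{g\in Q\backslash G/K}\dim(\tau_1\boxtimes\dots\boxtimes\tau_k\boxtimes\pi_0)^{Q\cap gKg^{-1}},
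\]
which does not depend on $s$. Thus $\dim\pi^K=\dim\Sigma_0^K$.

By (D) and (B), the unique generic summand of $\Sigma_0$ is also the unique generic member of $\cL_\phi$. By Proposition \ref{P:generic}, the other summands of $\Sigma_0$ and the other members of $\cL_\phi$ have no non-zero $K$-fixed vectors. Hence
\[
\dim\pi^K=\sum_{\pi'\in\cL_\phi}\dim\pi'^K=\sum_{\pi'\in\cL_\phi}\tr\pi'(e_K).
\]
By Proposition \ref{P:match}, (A) and Lemma \ref{L:trace}, the last sum equals
\[
\pm\tr\bigl(\Pi(e_{\Gamma_m})A_m\bigr)
=\pm\tr\bigl(A_m;\Pi^{\Gamma_m}\bigr)
=\pm\binom{\lfloor\frac{m-a_\pi}{2}\rfloor+n}{n}.
\]
Since a dimension is non-negative, the theorem follows.\qed

\end{document}
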